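# Loading arbitrary sequences of topological charges into exciton-polariton arrays with a static pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show analytically that one static incoherent pump can load any prescribed sequence of topological charges into an array of identical circular traps. The sign and the magnitude of the charge are chosen independently on every site by a weak spiral modulation of its pump spot. For the two-dimensional open-dissipative Gross-Pitaevskii equation near threshold, we prove that loading succeeds for almost every initial seed, under conditions that do not depend on the number of traps. In a chain, rotating the spots also tunes the phase of the tunnelling amplitude. At a suitable angle, each of the $2^N$ sign sequences is loaded as a single phase-locked condensate.

*Introduction.—* A trapped exciton-polariton condensate can hold a quantised vortex, whose charge is imprinted on the emitted light. An array of traps can therefore store a pattern of orbital angular momenta. Gao *et al.* [1] observed two such patterns in a chain of mesas, with equal or alternating unit charges, and switched between them by masking the pump. Their two-mode theory leaves the overall sign undetermined. Spontaneous antiferromagnetic order was later reported in a triangular lattice [2]. In simulations, binary data have been written with coherent pulses [3], or by successively copying and inverting a reference vortex [4].

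The handedness of a single vortex has been controlled with chiral lenses [5], exceptional points [6], control pulses [7] and rotating traps [8]. Recent work does this for a triad of condensates [9] and for a spin-modulated ring pump [10]. Chirality near an exceptional point is well known in microresonators [11], and has been used to select the global chirality of a laser lattice [12]. We borrow that idea. To our knowledge, none of these works loads an arbitrary site-by-site pattern with one static pump, or proves that a coupled nonlinear array reaches its target.

In this work, we do both. The two orders of Ref. [1] are extended to all sequences of integer charges supported by the traps, in any planar arrangement and with the absolute signs fixed. No truncation to a few modes is assumed. The work is purely analytical.

*Model and results.—* We use the mean-field model [13] with an instantaneous reservoir, as in Ref. [1], and a momentum-dependent loss representing energy relaxation. In dimensionless form,

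$$\partial_t\psi=D\nabla^2\psi-iV\psi-ig|\psi|^2\psi+\frac{cP\psi}{1+|\psi|^2}-\gamma\psi ,\tag{1}$$

where $D=\eta+i$ and $c=1-i\alpha$. Here $\gamma>0$ is the loss, $\eta>0$ the relaxation, $g$ the interaction, $\alpha\ge0$ the ratio of reservoir blueshift to gain, and $P(\mathbf x)\ge0$ the pump. The potential $V$ is a sum of $N$ copies of a mesa $V_0$, centred at points $\mathbf x_j$ at least $a$ apart. We take $V_0$ to be a radial step function of compact support.

Fields belong to the space $C_0(\mathbb R^2)$ of continuous functions vanishing at infinity, with the supremum norm. "Almost every seed" means all initial fields outside a set that is null for every Gaussian measure of full support.

For one mesa, the linear operator is $L[P]=D\nabla^2-iV_0+cP-\gamma$. The gain and saturation coefficients of a mode $v$ are

$$\sigma=\frac{c\int Pv^2}{\int v^2},\qquad \xi=\frac{\int(ig+cP)|v|^2v^2}{\int v^2}.\tag{2}$$

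We call a charge $m$ *admissible* if some round spot makes the doublet $\pm m$ condense first, through a continuous transition. Precisely, there must be a continuous radial $P_0\ge0$ of compact support with two properties:

- The spectrum of $L[P_0]$ in $\mathrm{Re}\,\lambda\ge0$ is a single eigenvalue $i\omega_0$, whose spectral subspace is spanned by eigenfunctions $f(r)e^{\pm im\theta}$.
- The values $\sigma_0,\xi_0$ of (2) for $P=P_0$ and $v=f$ have positive real parts.

This condition can always be met in a good cavity.

**Proposition.** *Suppose that zero is not an eigenvalue of $-\nabla^2+V_0$, and that bound levels with different $|m|$ do not coincide. For any $\alpha$, the angular momentum of every bound state is admissible once $\gamma$, $|g|$ and $\eta/\gamma$ are small enough.*

Fix a purity $1-\varepsilon$. We say that a mesa *carries charge $m$* if the phase of $\psi$ winds $m$ times on a fixed circle around it, and the harmonic $e^{im\theta}$ holds a fraction at least $1-\varepsilon$ of the intensity in a fixed surrounding disc.

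Below we construct, for each admissible $m$, a threshold spot $P_m$ with mode $v_m$ and coefficients $\sigma_m,\xi_m$. To load the sequence $(m_j)$, the pump is

$$P(\mathbf x)=\sum_j\Big(1+\frac{\mu}{\mathrm{Re}\,\sigma_{m_j}}\Big)P_{m_j}(\mathbf x-\mathbf x_j),\tag{3}$$

so that $\mu>0$ is the excess gain. The modes decay as $r^{-1/2}e^{-\kappa_*r}$ or faster, for some $\kappa_*>0$. We set

$$\delta=a^{-1/2}e^{-\kappa_*a},\qquad \varrho=\sqrt\mu+\delta/\mu .$$

In the first configuration, the arrangement and the number of mesas are arbitrary.

**Theorem 1.** *Fix a finite set of admissible charges, $\varepsilon>0$ and $K>0$. There are spots $P_m$, arbitrarily close to round ones, and constants $\varrho_0,C$ such that the following holds for every $N$, arrangement and sequence with $\varrho\le\varrho_0$.*

*(i) For almost every seed with $\|\psi(0)\|\le K\sqrt\mu$, every mesa $j$ carries the charge $m_j$ from some time on.*

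*(ii) Let a seed obeying this bound have the form $\sqrt\mu\,[\sum_j z_jv_{m_j}(\mathbf x-\mathbf x_j)+\phi]$. Let the complex numbers $z_j$ and the field $\phi$ be independent, and let each $z_j$ have probability density at most $b$. For $1\le s\le\varrho_0/\varrho$, the whole sequence is present at all times*
$$t\ge[s+4\ln(1/\varrho)]/\mu$$
*with probability at least $1-CbNe^{-2s}$.*

The loading time thus grows only as $\ln N$, up to array sizes exponential in $1/\varrho$. For large $K$, the allowed seeds include any previously stored pattern as well as weak noise.

In the second configuration, the mesas form an open chain $\mathbf x_j=(ja,0)$ with charges $m_j=\pm m$.

**Theorem 2.** *Fix an admissible $m\neq0$, $N\ge2$, $\varepsilon$, $K$ and any $\Lambda>0$. For all large $a$ there is an orientation of $P_m$, depending only on $a$, with the following property. Let $P_{-m}$ be its mirror image in the chain axis, and set $\mu=|\tau/\xi_m|/\Lambda$, where $\tau$ is the tunnelling amplitude (10) and $v_m$ is scaled so that $\mathrm{Re}\,\xi_m=1$.*

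*Then for each of the $2^N$ sequences, almost every seed with $\|\psi(0)\|\le K\sqrt\mu$ converges, up to a global phase, to one and the same single-frequency state. This state is exponentially stable modulo that phase and carries the prescribed charges.*

Since $\Lambda$ is arbitrary, tunnelling may greatly exceed the excess gain. No condition is placed on the sign or size of the effective interaction $\mathrm{Im}\,\xi_m$.

*Theory and Discussions.—* If the pump and the seed statistics are symmetric about the chain axis, a sequence and its negative are equally likely. Deterministic loading therefore requires a pump that breaks this symmetry. We first design such a pump in the linear limit, and then turn to the nonlinear dynamics.

The operator $e^{tL}$ differs from $e^{t(D\nabla^2-\gamma)}$ by a compact operator. Hence the spectrum in $\mathrm{Re}\,\lambda\ge-\gamma/2$ consists of finitely many eigenvalues with exponentially decaying modes, and these determine the growth of $e^{tL}$ [14]. Also, $L$ is symmetric for the bilinear form $\int\phi\psi$. The projector on a simple mode $v$ is therefore $\phi\mapsto v\int v\phi/\int v^2$, with $\int v^2\neq0$. Likewise $\int f^2\ne0$ for the doublet.

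**Lemma 1 (spiral spots).** *Let $m\neq0$ be admissible and $0<\zeta<1$. There are a complex function $q(r)$ and, for all small $h>0$, a real bounded $k=k(h)$ such that for*
$$P_m=P_0\big[1-hk+2h\,\mathrm{Re}\big(q(r)e^{2im\theta}\big)\big]\tag{4}$$
*the spectrum of $L[P_m]$ in $\mathrm{Re}\,\lambda\ge0$ is one simple eigenvalue $i\omega_m$. As $h\to0$,*
$$v_m\to f\,(e^{im\theta}+\zeta e^{-im\theta}),\qquad \sigma_m\to\sigma_0,\qquad \xi_m\to\tfrac32(1+\zeta^2)\xi_0 .\tag{5}$$

*Proof.* We first show that $f^2$ and $\bar f^2$ are linearly independent on $\{P_0>0\}$. Otherwise the phase of $f$ is constant there between its isolated zeros. The eigenvalue equation then makes $(i\omega_0+\gamma+iV_0-cP_0)/D$ real, that is,
$$(1+\alpha\eta)P_0=\gamma-\eta(\omega_0+V_0).$$
The right side takes finitely many values. This is impossible for a nonzero continuous $P_0$ of compact support.

By independence, there is a combination $q$ of $f^2$ and $\bar f^2$ with
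$$\frac{c\int P_0\,qf^2}{\int f^2}=\frac1\zeta,\qquad \frac{c\int P_0\,\bar qf^2}{\int f^2}=\zeta .$$
In the basis $fe^{im\theta},fe^{-im\theta}$, the first-order perturbation is then
$$h\begin{pmatrix}-k\sigma_0&1/\zeta\\ \zeta&-k\sigma_0\end{pmatrix}.$$
The doublet splits into $i\omega_0+h(\pm1-k\sigma_0)+O(h^2)$, and the upper eigenvector tends to $(1,\zeta)$ [15]. By continuity, some $k=1/\mathrm{Re}\,\sigma_0+O(h)$ puts the upper eigenvalue on the imaginary axis. The rest of the spectrum stays in the left half-plane.

Finally, for $v=e^{im\theta}+\zeta e^{-im\theta}$, the angular averages of $v^2$ and $|v|^2v^2$ are $2\zeta$ and $3\zeta(1+\zeta^2)$. This gives (5). ∎

Physically, the radial flow of polaritons makes the phase of $f$ vary with $r$. Curved pump arms can then scatter $-m$ into $m$ much more strongly than the reverse.

We fix $\zeta^2<\varepsilon/2$ and then a small $h$. For $m=0$ we use the round spot itself. We scale each mode so that $\xi_m=1+i\beta_m$. With $U=-iV_0+cP_m$, the mode satisfies
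$$v_m=G*(Uv_m),\qquad G(\mathbf x)=\frac{K_0(\kappa|\mathbf x|)}{2\pi D},\qquad \kappa^2=\frac{\gamma+i\omega_m}{D},\tag{6}$$
where $\mathrm{Re}\,\kappa>0$. The constant $\kappa_*$ is the smallest $\mathrm{Re}\,\kappa$ among the charges used.

We now pass to the array. An index $j$ denotes the quantities of the spot $P_{m_j}$ centred at $\mathbf x_j$. Put $\psi=\sqrt\mu\,u$ and
$$A_j=\frac{\int v_ju}{\int v_j^2},\qquad w=u-\sum_jA_jv_j,\qquad B_j=e^{-i\Omega_jt}A_j,$$
where $\Omega_j=\omega_j+\mu\,\mathrm{Im}\,\sigma_j/\mathrm{Re}\,\sigma_j$. A prime denotes the derivative in the slow time $s=\mu t$, and is a one-sided derivative when applied to a norm. We write $\|B\|=\max_j|B_j|$, and $\Delta$ for the difference between two solutions.

The next two lemmas are proved in the Supplemental Material below. The first is in the spirit of multi-pulse reductions [16].

**Lemma 2 (amplitude equations).** *Let $\delta/\mu$ be bounded and $\mu$ small. Solutions with $\|u(0)\|\le K$ stay bounded and satisfy*
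$$B_j'=B_j-\xi_j|B_j|^2B_j+T_j+R_j,\qquad T_j=\frac{e^{-i\Omega_jt}}{\mu\int v_j^2}\sum_{k\ne j}\int v_jU_ku .\tag{7}$$
*The linear functional $T_j$ has norm at most $C\delta/\mu$. For some $\nu>0$ and $\Gamma(s)=\mu^{3/4}+e^{-\nu s/\mu}$,*
$$\|w\|+|R_j|\le C\Gamma,\qquad |\Delta R_j|\le C\Gamma\|\Delta B\|+C\|\Delta w\|,\tag{8}$$
$$\|\Delta w\|'\le-\frac\nu\mu\|\Delta w\|+C\mu^{-1/4}\|\Delta B\| .\tag{9}$$
*Here $w$ is measured in a norm equivalent to the supremum norm. All constants are independent of $N$, the arrangement and the sequence.*

**Lemma 3 (escape).** *Consider a closed family of solutions whose amplitudes remain, after a given time, in a region with smooth coordinates $(p,p_*)$. Assume that $p$ is bounded and has positive dimension, and that the change of coordinates and its inverse have bounded derivatives. Angles, lifted continuously in time, are allowed in $p_*$. For two members of the family put*
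$$X=|\Delta p|,\qquad Y=|\Delta p_*|,\qquad Z=\|\Delta w\|/\sqrt\mu .$$
*Suppose that for some $b_0>0$, the inequality $X\ge\max(Y,Z)$ implies $X'\ge2b_0X$ and $Y'\le b_0X$. Then, for small $\mu$, the seeds of the family form a null set.*

*Proof of Theorem 1.* After the short time $s_0=(\mu/\nu)\ln(1/\mu)$, Lemma 2 gives $|T_j+R_j|\le C_1\varrho$, with $C_1\ge1$. Call site $j$ *dark* as long as $|B_j|\le2C_1\varrho$, and *bright* when $|B_j|\ge1/2$.

Between these two values, (7) gives $|B_j|'\ge|B_j|/4$. A site that ceases to be dark therefore becomes bright within a slow time $4\ln(1/\varrho)$, and stays bright. Near a bright site $u=A_jv_j+O(\mu^{3/4})$, so by (5) it carries the charge $m_j$.

(i) Suppose that a nonempty set $\mathcal D$ of sites stays dark forever, and that all the others are bright from an integer time on. There are countably many such families. Take $p=(B_j)_{j\in\mathcal D}$. For $p_*$ take the pairs
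$$\ln|B_j|,\qquad \arg B_j-\beta_j\ln|B_j|\qquad(j\notin\mathcal D),$$
and use maximum norms.

Without $T_j+R_j$, these two coordinates have derivatives $1-|B_j|^2$ and $-\beta_j$. Neither equation increases the distance between solutions. Hence (7) and (8) give
$$X'\ge X-C\varrho\max(X,Y,Z),\qquad Y'\le C\varrho\max(X,Y,Z).$$
Lemma 3 applies with $b_0=1/4$ and proves (i).

(ii) We first bound the propagator of $B-\xi_j|B|^2B$, linearised along $B_j(s)$, for $s\le1/\varrho$. Until the site is bright, the linearisation is $1+O(|B_j|^2)$. During this period $\int|B_j|^2ds\le C$, because the amplitude is first $O(\varrho)$ and then grows exponentially.

Once the site is bright, write a tangent vector as $B_jy$. Then
$$y'=-2\xi_j|B_j|^2\,\mathrm{Re}\,y+O(\varrho)|y| .$$
Up to the last term, neither $|\mathrm{Re}\,y|$ nor $|\mathrm{Im}\,y-\beta_j\mathrm{Re}\,y|$ increases. The propagator from $s_1$ to $s$ is therefore at most $Ce^{s-s_1}$.

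Now vary only $z_j$, and let $(\hat B,\hat w)$ be the resulting tangent vector. Initially $\hat w=O(\mu^{3/4})$, so (9) gives $\|\hat w(s)\|\le C\mu^{3/4}\sup_{s_1\le s}\|\hat B(s_1)\|$. Variation of constants and Gronwall's inequality, with $\int_0^s(\varrho+\Gamma)\le C$, give $\|\hat B\|\le Ce^s$. Integrating along a segment of seeds, we obtain
$$\|\Delta B\|\le Ce^s|\Delta z_j|,\qquad \|\Delta w\|\le C\mu^{3/4}e^s|\Delta z_j| .$$

Suppose that site $j$ is dark on $[s_0,s]$ in both solutions. Since $s_0=o(\varrho)$, we have $B_j=O(\varrho)$ on all of $[0,s]$. Equation (7) then yields
$$|e^{-s}\Delta B_j(s)-\Delta z_j|\le C\varrho s\,|\Delta z_j|\le|\Delta z_j|/2$$
for $1\le s\le\varrho_0/\varrho$, provided $\varrho_0$ is small. The values of $z_j$ that leave the site dark thus form a set of diameter at most $C\varrho e^{-s}$. Its probability is at most $Cbe^{-2s}$. Summing over $j$ proves (ii). ∎

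The same proof tolerates any static disorder potential of amplitude at most $\varrho_0\mu$, which only adds to $T_j$ and to the forcing of $w$.

Theorem 1 fixes the charges but not the relative phases. Complex coupling is known to stabilise locking in laser arrays [17]. In our chain, the required coupling phase is supplied by the orientation of the spots.

*Proof of Theorem 2.*

*Step 1: the tunnelling amplitude.* Define the far-field amplitude of a spot along the chain,
$$F=\int U(\mathbf x)v_m(\mathbf x)\,e^{\kappa x}\,d^2x,\qquad \mathbf x=(x,y).$$
It is unchanged by the reflection $y\to-y$, as are $\omega,\sigma,\xi$ and $\int v^2$. The spot (4) is even under inversion, so its simple mode has parity $(-1)^m$. The amplitude in the opposite direction is therefore $(-1)^mF$.

We insert (6) into $\int v_jU_kv_k$ and use the large-distance form of $K_0$. For $k=j\pm1$ this gives
$$\frac{\int v_jU_kv_k}{\int v_j^2}=\tau\,[1+O(1/a)],\qquad \tau=(-1)^m\frac{G(a)F^2}{\int v_m^2}.\tag{10}$$
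To leading order, $\tau$ is the same for parallel and antiparallel neighbours.

Now rotate the spot by an angle $\chi$. This changes neither $\xi$ nor $\int v_m^2$. By (5), as $h\to0$,
$$F\to F_0\,(e^{-im\chi}+\zeta e^{im\chi}),\qquad F_0=\int(cP_0-iV_0)\,f\,I_m(\kappa r)\,d^2x .$$
Graf's addition theorem shows that $f=F_0K_m(\kappa r)/(2\pi D)$ outside the mesa and the spot. A nonzero solution of the radial equation cannot vanish there identically, so $F_0\ne0$.

For small $h$, the function $F(\chi)$ thus has no zeros and winds around the origin. We can therefore choose $\chi$ so that $\tau/\xi>0$. Then $\tau=\Lambda\xi\mu$, and $\delta/\mu$ is bounded.

*Step 2: a Lyapunov function.* We multiply all amplitudes by $e^{i\beta s}$ and keep their names. For $s\ge s_0$, Eq. (7) becomes
$$B_j'=-\xi\,\frac{\partial E}{\partial\bar B_j}+\text{error},\qquad E=\sum_j\Big(\tfrac12|B_j|^4-|B_j|^2\Big)-2\Lambda\sum_{j<N}\mathrm{Re}\,\bar B_jB_{j+1}.\tag{11}$$
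As $a\to\infty$, the error tends to zero uniformly, and its differences are at most $o(1)\|\Delta B\|+C\|\Delta w\|$. Without the error, $E'=-2|\partial E/\partial\bar B|^2$ for every $\beta$. From here on, constants may depend on $N$ and $\Lambda$.

*Step 3: the critical points.* They satisfy
$$\Lambda B_{j+1}=(|B_j|^2-1)B_j-\Lambda B_{j-1},\qquad B_0=B_{N+1}=0 .$$
If $B_1$ is made real by a global phase, all $B_j$ are real. Moreover, $B_{N+1}$ is a polynomial of degree $3^N$ in $B_1$. There are thus finitely many critical orbits under phase rotation.

At a real critical point, the Hessian is $\mathcal H$ in the imaginary directions and $\mathcal H+2\,\mathrm{diag}(B_j^2)$ in the real ones. Here $\mathcal H=\mathrm{diag}(B_j^2-1)-\Lambda\mathcal A$, and $\mathcal A$ is the adjacency matrix of the chain. We have $\mathcal HB=0$.

By the Perron-Frobenius theorem, $\mathcal H$ has a negative eigenvalue unless all $B_j$ have one strict sign. At $B=0$ this is immediate. If all $B_j>0$, the Hessian is positive apart from the phase direction.

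A positive critical point $B^+$ exists, since $E$ has a minimum. It is unique. Indeed, for two of them, adding $\tilde B^T\mathcal H(B)\tilde B\ge0$ and $B^T\mathcal H(\tilde B)B\ge0$ gives $-\sum_j(B_j^2-\tilde B_j^2)^2\ge0$. The recursion also shows that $B_j^+>1$.

The linearised flow is $z'=-\xi Sz$, where $S$ is the Hessian as a real-linear map. The form $Q=\mathrm{Re}\langle z,Sz\rangle$ obeys $Q'=-2|Sz|^2$ and $|Q|\le C|Sz|^2$. A negative $Q$ therefore grows exponentially in modulus, while a nonnegative $Q$ that stays nonnegative decays exponentially. Thus $B^+$ is linearly stable modulo phase, and every other critical orbit has an eigenvalue with positive real part.

*Step 4: every solution settles near one critical orbit.* Surround the orbits by disjoint neighbourhoods of small radius $r_1$, containing cores of radius $r_2\ll r_1$. For large $a$, outside the cores,
$$E'\le-|\partial E/\partial\bar B|^2,\qquad |B'|\le C|\partial E/\partial\bar B| ,$$
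and the gradient is bounded away from zero. The solution therefore visits cores at arbitrarily late times.

Any excursion from a core to the outside of its neighbourhood crosses the shell between radii $r_1/2$ and $r_1$. This lowers $E$ by an amount $e_1>0$ independent of $r_2$. Choose $r_2$ so that $E$ varies by less than $e_1/4$ on each core. The next core visited after such an excursion then has a strictly lower critical value. Only finitely many excursions can occur.

*Step 5: only $B^+$ attracts.* Near a nonzero critical point $B^*$, write $B=e^{i\varphi}(B^*+z)$, with $z$ real-orthogonal to $iB^*$. Without the error, $z'=Jz+O(|z|^2)$ and $\varphi'=O(|z|)$, where $J$ is the linearisation modulo phase. Near zero, simply take $z=B$.

At an unstable orbit, let $p$ be the component of $z$ in the unstable subspace of $J$. Let $p_*$ consist of the remaining component and a small constant multiple of $\varphi$. In norms adapted to $J$, the hypotheses of Lemma 3 hold for small $r_1$ and large $a$. The seeds that settle there form a null set.

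Near $B^+$, an adapted norm gives
$$|\Delta z|'\le-b_0|\Delta z|+C\|\Delta w\| ,$$
and a small ball in $z$ is forward invariant. Remove the total phase of $B$, including its fast rotation, from $w$ as well. The resulting equations for $(z,w)$ are autonomous. The added scalar rotation preserves the norm of $w$. Its rate has a bounded Lipschitz constant in $(z,w)$, so (9) persists.

Consequently $\max(|\Delta z|,\|\Delta w\|/\sqrt\mu)$ decays exponentially for any two such solutions. Applying this to a solution and its time translates shows that all of them converge to one fixed point modulo phase. This is a single-frequency solution of (1) with profile
$$\sqrt\mu\,\Big[\sum_jB_j^+v_j+o(1)\Big].$$
It carries the charges $m_j$, because $B_j^+>1$. ∎

Both theorems concern operation near threshold with well-separated traps. We have not evaluated the constants, and do not claim that the sample of Ref. [1] satisfies the conditions. The spacing in Theorem 2, unlike that in Theorem 1, may depend on $N$. Polarisation and a slow reservoir are not included, and noise enters only through the seed.

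*Conclusion.—* We have proved that a static incoherent pump can load any sequence of admissible charges into identical circular mesas. The radial profile of each spot selects the magnitude of the charge, and a weak spiral selects its sign. In a chain, the orientation of the spots locks all sites into one coherent state. The ferromagnetic and antiferromagnetic orders are two of the $2^N$ states that can be loaded in this way.

## Supplemental Material

*Proof of the Proposition.—* Let $H=-\nabla^2+V_0$ have bound levels $E_k$, with real normalised radial functions $f_k$. Label the target level by $k=0$. The tails of the $f_k^2$ have distinct exponential rates, so these functions are linearly independent. There is thus a real, continuous, radial $\phi$ of compact support with $\int\phi f_k^2=\delta_{k0}$.

Add to $\phi/\|\phi\|$ a radial cutoff with values in $[0,1]$, equal to one on a sufficiently large disc. The resulting profile $\mathsf p\ge0$ satisfies
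$$\int\mathsf pf_0^2>1\ge\int\mathsf pf_k^2\qquad(k\ne0).$$
Take $P_0=\gamma\vartheta\mathsf p$ with $0\le\vartheta\le1$. Then
$$L[P_0]=-D(H+W)-\gamma,\qquad W=-(\eta V_0+cP_0)/D=O(\gamma).$$
Perturbation theory in each angular sector [15] gives
$$\mathrm{Re}\,\lambda_k=\gamma\Big(\vartheta\int\mathsf pf_k^2-1\Big)+O(\eta+\gamma^2).$$
For small $\gamma$ and $\eta/\gamma$, some $\vartheta$ makes $\mathrm{Re}\,\lambda_0=0$ and all other $\mathrm{Re}\,\lambda_k<0$. The mode is $f=f_0+O(\gamma)$, in the Sobolev space $H^2$ of its angular sector. Hence
$$\mathrm{Re}\,\sigma_0=\gamma\vartheta\int\mathsf pf_0^2+O(\gamma^2),\qquad \mathrm{Re}\,\xi_0=\gamma\vartheta\int\mathsf pf_0^4+O(\gamma^2+|g|\gamma),$$
and both are positive.

It remains to exclude other eigenvalues with $\mathrm{Re}\,\lambda\ge0$. Suppose they exist along a sequence $\gamma\to0$. Then $z=-(\lambda+\gamma)/D$ is an eigenvalue of $H+W$ that stays away from the $E_k$, and lies at distance at least $\gamma/|D|$ from $[0,\infty)$. Let $\mathbf 1_R$ be the indicator of a disc containing both supports. The Birman-Schwinger principle requires
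$$1\le C\gamma\,\|\mathbf 1_R(H-z)^{-1}\mathbf 1_R\|_{L^2\to L^2}.\tag{12}$$

The free resolvent kernel is at most $C|z|^{-1/4}|\mathbf x-\mathbf y|^{-1/2}$. A Neumann series then rules out (12) for large $|z|$. So a subsequence of $z$ converges. Its limit is not an eigenvalue of $H$, since a compactly supported potential has no positive eigenvalues and zero is excluded by hypothesis.

By the spectral theorem, $\gamma(H-i)(H-z)^{-1}$ and its adjoint are uniformly bounded and tend strongly to zero. Since $\mathbf 1_R(H-i)^{-1}$ is compact, the right side of (12) tends to zero. This is a contradiction. ∎

*Proof of Lemma 2.—* Write
$$\mathcal L=D\nabla^2-\gamma+\sum_jU_j,\qquad \Pi_ju=v_j\frac{\int v_ju}{\int v_j^2},\qquad \Pi=\sum_j\Pi_j .$$
Equation (1) reads $\partial_tu=\mathcal Lu+\mu\mathcal N(u)$, where
$$\mathcal N(u)=\sum_j\frac{cP_j}{\mathrm{Re}\,\sigma_j}u-\Big(ig+c\sum_jP_j\Big)|u|^2u+O(\mu).$$
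The remainder is $O(\mu)$ together with its derivative on bounded sets.

Only $O(n^2)$ centres lie within distance $na$ of any point. The decay of the modes therefore gives, uniformly in the array,
$$\sum_{k\ne j}\int|v_jU_k|\le C\delta,\qquad \sum_{k\ne j}\int|v_jv_k|\le C\delta^{3/4}\le C\mu^{3/4}.\tag{13}$$

We use $\mathcal Lv_j=i\omega_jv_j+\sum_{k\neq j}U_kv_j$ and the symmetry of $\mathcal L$. Projection on $v_j$ gives (7), where $R_j$ is the error made in replacing $\mathcal N(u)$ by the cubic truncation of $\mathcal N(A_jv_j)$. By (13), on bounded sets $R_j$ and its derivative in $B$ are $O(\|w\|+\mu^{3/4})$. Its derivative in $w$ is $O(1)$.

Also by (13), $\Pi w=(\Pi-\Pi^2)u=O(\mu^{3/4})\|u\|$. It follows that
$$\partial_tw=(\mathcal L-\Pi)w+\mathcal S(u),\tag{14}$$
where $\mathcal S$ and its Lipschitz constant are $O(\mu^{3/4})$ on bounded sets.

We next show that $\mathcal L-\Pi$ is stable uniformly in the array. Each single-mesa operator $L_j-\Pi_j$ has its spectrum in the open left half-plane. So there is a time $t_1$ with $\|e^{t_1(L_j-\Pi_j)}\|\le1/4$ for all $j$.

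Given $\mathbf x$, let $\mathbf x_j$ be the nearest centre, and compare $\mathcal L-\Pi$ with $L_j-\Pi_j$ by Duhamel's formula. For an initial field of unit norm, the source is at most $C\sum_{k\ne j}e^{-\kappa_*|\mathbf y-\mathbf x_k|/2}$. For $t\le t_1$, the Dyson series shows that the kernel $\mathcal K$ of $e^{t(L_j-\Pi_j)}$ satisfies
$$\int|\mathcal K(\mathbf x,\mathbf y)|\,e^{\kappa_*|\mathbf x-\mathbf y|/2}\,d^2y\le C .$$
The two evolutions therefore differ at $\mathbf x$ by at most $C\sum_{k\ne j}e^{-\kappa_*|\mathbf x-\mathbf x_k|/2}$. This tends to zero as $a\to\infty$, because $|\mathbf x-\mathbf x_k|\ge a/2$.

Thus $\|e^{t_1(\mathcal L-\Pi)}\|\le1/2$, and $\|e^{t(\mathcal L-\Pi)}\|\le Ce^{-2\nu t}$ with uniform constants. In the equivalent norm $\sup_{t\ge0}e^{2\nu t}\|e^{t(\mathcal L-\Pi)}w\|$, Eq. (14) gives (9) and the bound on $w$. Then (8) follows, as long as $u$ stays bounded.

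To close the argument, suppose that $\|u\|\le K'$ up to some time. Until then,
$$\|w\|\le CK+C'\mu^{3/4},\qquad \|B\|'\le C\|B\|-\|B\|^3+C'\Gamma ,$$
where only $C'$ depends on $K'$. For small $\mu$, these inequalities bound $\|u\|$ by a constant independent of $K'$. Taking $K'$ larger than that constant proves boundedness for all times. ∎

*Proof of Lemma 3.—* If $X=Z\ge Y$ and $X>0$, then (9) gives $Z'\le(-\nu/\mu+C\mu^{-3/4})X<0$. Together with the hypotheses, this shows that the strict inequality $X>\max(Y,Z)$ persists once it holds. It would then force $X$ to grow exponentially, whereas $p$ is bounded. Every pair in the family therefore satisfies
$$X\le\max(Y,Z)\tag{15}$$
at the given time.

Some field directions violate (15). Indeed, $\sum_j b_jv_j$ changes the amplitudes by $b_j+O(\mu^{3/4})$ and changes $w$ by $O(\mu^{3/4})$. It suffices to choose bounded $b_j$ that move only $p$ at leading order.

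We claim that the derivative of the map from the seed to the field at that time has dense range. This follows from the classical backward uniqueness argument [18]. In reversed time, the adjoint linearised equation is $\partial_t\phi=\bar D\nabla^2\phi+M(t)\phi$, with $M$ bounded and real-linear. In $L^2$ norms, the quotient $n=\|\nabla\phi\|^2/\|\phi\|^2$ satisfies
$$\frac{dn}{dt}\le\frac{\|M\|^2}{2\eta},\qquad \frac{d}{dt}\ln\|\phi\|\ge-\eta n-\|M\| .$$
A nonzero adjoint solution thus never vanishes, and the range is dense in $L^2$. A final short time step maps $L^2$ boundedly into $C_0$, and tends to the identity on compactly supported continuous functions. Hence the range is dense in $C_0$.

Around each seed of the family there are consequently a ball and an open set of directions along which differences violate (15). Within that ball, a line in any of these directions meets the family at most once.

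The Cameron-Martin space of a Gaussian measure of full support is dense, so it contains such a direction. The conditional distributions along that direction are nondegenerate Gaussians [19]. By Fubini's theorem, the family is null in the ball. Countably many balls cover it, since $C_0$ is separable. ∎
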